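\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\tp}{\operatorname{top}}
\numberwithin{equation}{section}

\begin{document}
\title{$T$-systems with boundaries from height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short common proof of Zamolodchikov periodicity for the $T$-system
of type $A_r\times A_\ell$ and of the positive Laurent property of its
solutions, for arbitrary initial data surfaces. The solution is written as a
sum of Laurent monomials over the height functions of the initial surface.
The point being computed enters this sum only through a set of residues
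modulo $r+\ell+2$, so that both properties can be read off. The formula
follows from one local computation and one evaluation on a pyramid. It also
gives positivity for the unrestricted $T$-system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Positivity and periodicity of $T$-systems}

The $T$-system of type $A$ is an integrable recursion in a discrete time
$k\in\Z$. It originates in the functional relations between transfer matrices
of solvable lattice models \cite{KNS}, and is known in combinatorics as the
octahedron recurrence. This note is about two properties of its solutions.

The first is that they are Laurent polynomials of the initial data with
non-negative integer coefficients. For flat initial data this goes back to
\cite{RR,EKLP}. Speyer \cite{Spe} treated general initial surfaces using
perfect matchings, and Di Francesco \cite{DF} solved the system in a strip
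using networks. These properties are now instances of the positivity theorem
for cluster algebras \cite{LS}.

The second is that the solutions become periodic in time when the system is
confined to a rectangle. This is the $A_r\times A_\ell$ case of Zamolodchikov
periodicity \cite{Zam}. In its $T$- or $Y$-system form, it has been proved by
parametrizing the general solution with determinants \cite{Vol}, by flat
connections \cite{Sze}, by perfect matchings \cite{Hen}, by determinant
identities \cite{IIKNS}, and by categorification \cite{Kel}. The closely
related periodicity of birational rowmotion has several further proofs
\cite{GR,MR,JL,GRnc}, surveyed in \cite{GRs}.

Di Francesco and Kedem \cite{DFK} obtained both properties from the network
solution. They produce the walls of the rectangle by reflecting the initial
data, regularize the zeros that the reflection creates, and conclude with the
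Lindstr\"om--Gessel--Viennot theorem. Our aim is to prove their main theorems
directly from the recursion. No outside result is used in the proofs.

\subsection{$T$-system: definitions}

\subsubsection{The unrestricted system}

The unknowns $T_P=T_{i,j,k}$ are attached to the points $P=(i,j,k)\in\Z^3$
with $i+j+k$ even. We call $(i,j)$ the \emph{site} of $P$ and $k$ its
\emph{level}. The equations are
\begin{equation}\label{tsys}
T_{i,j,k+1}T_{i,j,k-1}=T_{i,j+1,k}T_{i,j-1,k}+T_{i+1,j,k}T_{i-1,j,k}
\qquad (i+j+k\ \text{odd}).
\end{equation}

\begin{defn}
A \emph{stepped surface} over a set of sites $D\subset\Z^2$ is a set of points
$\bk=\{(i,j,k_{i,j}):(i,j)\in D\}$ whose levels differ by exactly $1$ at
neighboring sites. A \emph{mutation} of $\bk$ at $u\in D$ is possible when all
neighbors of $u$ in $D$ have the same level $m$. It replaces $k_u=m\pm1$ by
$m\mp1$.
\end{defn}

The initial condition $X_\bk$ prescribes $T_{i,j,k_{i,j}}=t_{i,j}$ for
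$(i,j)\in D$, where the $t_{i,j}$ are formal variables. At each mutation,
\eqref{tsys} gives the value at the new point. For the unrestricted system we
have $D=\Z^2$, and $T_P$ is \emph{defined} by $X_\bk$ when finitely many
mutations lead to a surface through $P$. This is the usual requirement that
the recursion terminate (see Remark \ref{shadow}).

\subsubsection{The $\ell$-restricted $A_r$ system}

Fix $r,\ell\geq1$ and put
$$R=[0,r+1]\times[0,\ell+1],\qquad n=r+\ell+2 .$$
We impose \eqref{tsys} for $(i,j)$ in the interior $D=[1,r]\times[1,\ell]$ of
$R$, and we set $T_P=1$ whenever the site of $P$ is on the boundary
$\partial R$. An initial condition $X_\bk$ over $D$ determines the solution, by
induction on $k$ above $\bk$ and on $-k$ below it. All values are
subtraction-free expressions in the $t_{i,j}$, and in particular are non-zero.

\subsection{Main results}

We prove the following three statements.

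\begin{thm}\label{period}
For any initial condition $X_\bk$, the solution of the $\ell$-restricted $A_r$
$T$-system satisfies
$$T_{i,j,k}=T_{r+1-i,\,\ell+1-j,\,k+n}.$$
In particular it has period $2n=2(r+\ell+2)$ in $k$.
\end{thm}

\begin{thm}\label{posi}
For any initial condition $X_\bk$, each value $T_{i,j,k}$ of the
$\ell$-restricted $A_r$ $T$-system is a Laurent polynomial in the initial data
with non-negative integer coefficients.
\end{thm}

\begin{thm}\label{unposi}
For any initial condition $X_\bk$, each value $T_{i,j,k}$ of the unrestricted
$T$-system that is defined by $X_\bk$ is a Laurent polynomial in the initial
data with non-negative integer coefficients.
\end{thm}

These contain Theorems 1.4, 1.5 and 1.3 of \cite{DFK} respectively, the second
of which is stated there for the flat surface only. All three follow from a
single formula $T_P=Z_{J(P)}(\bk)$ (Theorem \ref{main}). Here $Z_J(\bk)$ is a
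sum of Laurent monomials, and $J(P)$ is a union of two intervals in $\Z/n\Z$.

The theorems are known, and so is the general plan of the proof: one shows that
a partition function is unchanged by mutations, and evaluates it on a surface
where it has a single term. This plan is Speyer's \cite{Spe}. It was carried
out in a rectangle by Henriques \cite{Hen}, whose work is the closest to ours
and allows more general values on the walls. It was also used for Grassmannians
by Marsh and Scott \cite{MS}, who work with boundary conditions indexed by
subsets of $\Z/n\Z$ and point out the link with Zamolodchikov periodicity. The
pairs of intervals already appear in \cite{Vol}. Our height functions are of
the kind used to encode dimer configurations in \cite{Thu,EKLP}, and the
computation in Sect.~\ref{bulk} is a form of urban renewal \cite{Pro,Spe}.

The simplification comes from the form of the partition function. Its weight
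\eqref{weight} is given by one rule, valid at every point of every surface, and
its boundary condition can be imposed on the whole of any surface. We therefore
never intersect the surface with a light cone. In \cite{Hen} that step requires
a cell complex depending on $P$, a table of boundary exponents, a correcting
monomial and two reduction steps. We also need no determinants, no Postnikov
diagrams, and no argument that a given family of solutions is the general one.

\subsection{Outline}

Sect.~\ref{defsec} defines $Z_J(\bk)$ and states the formula.
Sect.~\ref{mutsec} shows that $Z_J(\bk)$ does not depend on $\bk$. In
Sect.~\ref{ellsec} we evaluate it on a pyramid and deduce Theorems \ref{period}
and \ref{posi}. Sect.~\ref{othersec} treats the unrestricted system and other
boundary conditions.

\section{Height functions and the $T$-system solution}\label{defsec}

Until Sect.~\ref{othersec}, $T$ is a solution of the $\ell$-restricted $A_r$
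$T$-system with non-zero values in a field, and surfaces are taken over all of
$R$. Any surface over $[1,r]\times[1,\ell]$ extends to $R$: put
$k_u=k_{\bar u}+\|u-\bar u\|_1$, where $\bar u$ is the interior site nearest to
$u$. The added points carry the value $1$. Mutations at sites of $\partial R$
are allowed, and replace one point of value $1$ by another.

\subsection{Height functions and their weights}

Two points are \emph{adjacent} if their difference is a permutation of
$(\pm1,\pm1,0)$. This makes a stepped surface into a graph with two kinds of
edges. \emph{Straight} edges join points over neighboring sites.
\emph{Diagonal} edges join points of equal level over opposite corners of a
unit square. A \emph{clique} is a non-empty set of pairwise adjacent points.

The \emph{color} of a point is $c(i,j,k)=k+2i \bmod 4$. It changes by an odd
amount along a straight edge, and by $2$ along a diagonal edge.

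\begin{defn}
A \emph{height function} on $\bk$ is a map $g:\bk\to\Z$ such that
$$g(p)\equiv c(p) \bmod 4\quad\text{for all }p,\qquad
|g(p)-g(q)|\leq3\quad\text{for all adjacent }p,q .$$
Height functions that differ by a constant are identified, so there are
finitely many of them.
\end{defn}

Thus $g$ changes by $\pm1$ or $\pm3$ along a straight edge, and by $\pm2$ along
a diagonal edge. In particular every clique $\sigma$ has a unique point
$\tp(\sigma)$ at which $g$ is largest. The \emph{weight} of $g$ is the Laurent
monomial
\begin{equation}\label{weight}
w(g)=\prod_{\text{cliques }\sigma\subset\bk}
\bigl(T_{\tp(\sigma)}\bigr)^{(-1)^{|\sigma|}} .
\end{equation}
Up to sign, the exponent of $T_p$ is the index of $g$ at $p$ in the sense of
Banchoff \cite{Ban}.

\subsection{Boundary conditions}

We travel around $\partial R$ in the direction
$$(0,0)\to(0,\ell+1)\to(r+1,\ell+1)\to(r+1,0)\to(0,0),$$
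and let $s\in\Z/2n\Z$ count the steps taken. So $s=i+j$ on the first two sides
and $s=-i-j$ on the last two. The boundary of a surface $\bk$ is then a closed
path with $n$ \emph{up steps} and $n$ \emph{down steps}, according to the change
of level.

The \emph{label} of a down step is the value of $(k-s)/2\in\Z/n\Z$ at its
starting point. This quantity is constant along up steps and drops by $1$ along
down steps, so each label occurs exactly once.

\begin{defn}
Let $J\subset\Z/n\Z$. A height function $g$ has \emph{type $J$} if
\begin{itemize}
\item $g$ changes by $\pm1$ along every up step;
\item $g$ increases along the down steps with label in $J$, and decreases along
the other down steps.
\end{itemize}
We write $Z_J(\bk)=\sum w(g)$, the sum being over the height functions of type
$J$ on $\bk$.
\end{defn}

Along a given step, the colors allow either the increments $\{1,-3\}$ or the
increments $\{-1,3\}$. Hence the type determines $g$ on the boundary, up to a
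constant.

\subsection{The solution}

For $P=(i,j,k)$ with $(i,j)\in[1,r]\times[1,\ell]$, define
\begin{equation}\label{defJ}
J(P)=\Bigl(\frac{k-i-j}{2}+[1,i]\Bigr)\ \cup\
\Bigl(\frac{k+i+j}{2}+[1,r+1-i]\Bigr)\ \subset\ \Z/n\Z .
\end{equation}

\begin{thm}\label{main}
For every such point $P$ and every stepped surface $\bk$ over $R$,
$$T_P=Z_{J(P)}(\bk).$$
\end{thm}

\begin{example}
Take $r=1$, $\ell=2$, the flat surface $k_{i,j}=i+j\bmod 2$, and $P=(1,2,3)$.
Then $n=5$ and $J(P)=\{1,4\}$. With $i$ increasing upward and $j$ to the right,
the height functions of this type are
$$\begin{array}{rrrr}0&1&0&1\\-1&\alpha&\beta&2\\0&1&0&1\end{array}
\qquad\text{with}\quad(\alpha,\beta)=(-2,-1),\ (2,-1),\ (2,3).$$
Their weights are the three terms of
$$T_{1,2,3}=\frac1{t_{1,1}}+\frac1{t_{1,1}t_{1,2}}+\frac1{t_{1,2}} .$$
\end{example}

\section{Invariance under mutations}\label{mutsec}

We begin with a standard fact.

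\begin{lemma}\label{connect}
Two stepped surfaces over the same set of sites that differ at finitely many
sites are related by finitely many mutations.
\end{lemma}

\begin{proof}
The minimum of two stepped surfaces is a stepped surface, so we may assume
$\bk\geq\bk'$. Among the sites with $k_u>k'_u$, choose one with $k_u$ maximal.
A neighbor $v$ with $k_v=k_u+1$ would have $k_v\geq k'_u+3>k'_v$, contradicting
maximality. So we can mutate $\bk$ downward at $u$, which brings it closer to
$\bk'$.
\end{proof}

\begin{lemma}\label{invar}
For every $J$, the sum $Z_J(\bk)$ does not depend on $\bk$.
\end{lemma}

The rest of this section is the proof.

\subsection{Reduction to a local sum}

By Lemma \ref{connect}, it suffices to compare two surfaces related by a
mutation at a site $u$, which exchanges $p=(u,m-1)$ and $p'=(u,m+1)$. Fix the
values of $g$ at all their common points, subject to all the conditions that do
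not involve $u$. We will show that the extensions of $g$ to $p$ and to $p'$ have
the same total weight. The cliques avoiding $u$ give a common factor, which we
drop. Below, $z$ stands for $p$ or $p'$, and $x$ for the value $g(z)$.

Let $\Lambda$ be the graph formed by the straight neighbors of $z$. They all
have level $m$. So $\Lambda$ is a $4$-cycle, a path with three vertices, or a
single edge, according as $u$ is in the interior, on a side, or at a corner of
$R$. Along each edge of $\Lambda$, $g$ changes by $\pm2$.

\emph{The diagonal neighbors of $z$ can be ignored.} Indeed, let $q$ be one of
them. The common neighbors of $z$ and $q$ are the two ends $v,v'$ of an edge of
$\Lambda$, say with $g(v)=a$ and $g(v')=a+2$. The conditions on straight edges
put both $x$ and $g(q)$ in $\{a-1,a+1,a+3\}$. Their colors differ by $2$, so
$|x-g(q)|=2$ holds automatically. Moreover $\max(x,g(q))>g(v)$. Adding or
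removing $v$ therefore pairs off the cliques containing $z$ and $q$ without
changing their tops, and their factors in \eqref{weight} cancel. No clique
contains $z$ and two of its diagonal neighbors.

An extension to $z$ is thus an integer $x$ of color $c(z)$, within $3$ of $g(v)$
for all $v\in\Lambda$, and subject to the boundary condition if
$u\in\partial R$. Its weight is
\begin{equation}\label{local}
F(z,x)=\frac{\prod_{v\in\Lambda}T_{\tp\{z,v\}}}
{T_z\,\prod_{\text{edges }vv'\text{ of }\Lambda}T_{\tp\{z,v,v'\}}} .
\end{equation}
Since $c(p')=c(p)+2$, the integers of parity opposite to that of the $g(v)$
belong alternately to $p$ and to $p'$.

\subsection{Mutation in the interior}\label{bulk}

Let $v_1,\dots,v_4$ be the vertices of $\Lambda$ in cyclic order and write
$T_a=T_{v_a}$. Equation \eqref{tsys} reads $T_pT_{p'}=T_1T_3+T_2T_4$. Up to
rotating the indices and subtracting a constant from all heights, there are two
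possibilities for $(g(v_1),\dots,g(v_4))$.

\smallskip\noindent
\emph{Case $(2,0,-2,0)$.} Here $x=\pm1$, with one value for each of $p,p'$. The
two weights agree:
$$F(z,1)=\frac{T_1T_z^3}{T_z\cdot T_1^2T_z^2}=\frac1{T_1},\qquad
F(z,-1)=\frac{T_1T_2T_4T_z}{T_z\cdot T_1^2T_2T_4}=\frac1{T_1}.$$

\smallskip\noindent
\emph{Case $(1,-1,1,-1)$.} One of the two points, say $z$, takes the values
$x=\pm2$, and the other, $z'$, takes the value $0$. Then
$$F(z,2)+F(z,-2)=\frac1{T_z}+\frac{T_2T_4}{T_zT_1T_3}
=\frac{T_{z'}}{T_1T_3}=F(z',0).$$

\subsection{Mutation on the boundary}

Let $u\in\partial R$ have position $s$, and let $v_-,v_+\in\Lambda$ be the
boundary points before and after it. The steps $p\to v_+$ and $v_-\to p'$ are up
steps. The steps $v_-\to p$ and $p'\to v_+$ are down steps, and they have the
same label $(m+1-s)/2$. Also $T=1$ at $p$, $p'$ and $v_\pm$.

\subsubsection{Corners}

Here $g(v_+)-g(v_-)=\pm2$. For each $z$, the condition on the up step selects
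exactly one value $x$. The increment along the down step is then
$g(v_+)-g(v_-)\pm1$. It has absolute value at most $3$, and its sign is that of
$g(v_+)-g(v_-)$. So either $p$ and $p'$ each have one extension, of weight $1$,
or neither has any.

\subsubsection{Sides}

Here $\Lambda$ is a path $v_-,v_0,v_+$. The points $v_\pm$ have the same color.
Match a value $x$ at $p$ with the value
$$x'=g(v_-)+g(v_+)-x$$
at $p'$, which has the correct color. The two up steps then have equal
increments, and so do the two down steps. Hence $x$ satisfies the conditions on
the boundary steps if and only if $x'$ does. Assume that they do. By
\eqref{local},
$$F(z,x)=T_{v_0}^{\,e},\qquad
e=[g(v_0)>x]\,\bigl(1-[g(v_0)>g(v_-)]-[g(v_0)>g(v_+)]\bigr),$$
where a bracket is $1$ if its content is true and $0$ otherwise. There are two
cases.
\begin{itemize}
\item $g(v_-)=g(v_+)=a$ and $g(v_0)=a\pm2$. The condition on the up step gives
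$\{x,x'\}=\{a-1,a+1\}$. These values lie on the same side of $g(v_0)$, so they
give the same $e$.
\item $\{g(v_-),g(v_+)\}=\{a-2,a+2\}$ and $g(v_0)=a$. Again
$\{x,x'\}=\{a-1,a+1\}$, and $e=0$ for both.
\end{itemize}
In both cases $x$ and $x'$ are within $3$ of $g(v_0)$. So $x\mapsto x'$ is a
weight-preserving bijection between the extensions. This proves Lemma
\ref{invar}.\qed

\section{The $\ell$-restricted $T$-system}\label{ellsec}

\subsection{The pyramid: proof of Theorem \ref{main}}

Fix $P=(i_0,j_0,k_0)$ with interior site, and let $\Pi_P$ be the stepped surface
with levels $k_0-|i-i_0|-|j-j_0|$. By Lemma \ref{invar}, Theorem \ref{main}
follows from the next statement.

\begin{lemma}\label{pyramid}
The only height function of type $J(P)$ on $\Pi_P$ is
$$g_0=k_0+2i_0+|i-i_0|-|j-j_0|,$$
and its weight is $T_P$.
\end{lemma}

\begin{proof}
\emph{Type.} On $\Pi_P$ we have $k+2i\equiv k+2i_0+2|i-i_0|=g_0 \bmod 4$. The
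function $g_0$ changes by $\pm1$ along straight edges and by at most $2$ along
diagonal ones. So it is a height function and satisfies the condition on up
steps.

Down steps move away from $(i_0,j_0)$. Hence $g_0$ increases exactly along those
that lie on the sides $j=0$ and $j=\ell+1$. On the side $j=0$ these start at
$i\in[1,i_0]$, where $s=-i$, and have labels $\frac{k_0-i_0-j_0}2+i$. On the
side $j=\ell+1$ they start at $i\in[i_0,r]$, where $s=i+\ell+1$, and have labels
$$\frac{k_0+i_0+j_0}2-i-\ell-1\equiv\frac{k_0+i_0+j_0}2+(r+1-i) \bmod n .$$
These are the two intervals in \eqref{defJ}, so $g_0$ has type $J(P)$.

\smallskip
\emph{Uniqueness.} Let $g$ have the same type. We may assume $g=g_0$ on the
boundary. Along an edge where $g_0$ increases by $1$, $g$ changes by $1$ or
$-3$, so $g-g_0$ does not increase. From any site, walk to the boundary in the
$i$ direction, away from $i_0$. Then $g_0$ increases by $1$ at each step, so
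$g-g_0\geq0$ at the starting site. Walking in the $j$ direction away from $j_0$,
$g_0$ decreases by $1$ at each step, and we get $g-g_0\leq0$.

\smallskip
\emph{Weight.} Only points $q=(i,j,k)$ with interior site contribute. Each unit
square of $\Pi_P$ has just one diagonal edge, so cliques have at most three
points. The exponent of $T_q$ in \eqref{weight} is therefore $V-E-1$, where $V$
and $E$ count the vertices and edges of the graph formed by the neighbors of $q$
with smaller $g_0$. By symmetry we may assume $i\geq i_0$ and $j\geq j_0$. We
list these neighbors by the displacement of their sites:
$$\begin{array}{l|l}
i=i_0,\ j>j_0 & (0,1)\\
i>i_0,\ j>j_0 & (-1,0),\ (-1,1),\ (0,1)\\
i>i_0,\ j=j_0 & (0,-1),\ (-1,-1),\ (-1,0),\ (-1,1),\ (0,1)\\
q=P & (0,-1),\ (0,1)
\end{array}$$
In the first three rows the graph is a path, in the order written, and the
exponent is $0$. In the last row it consists of two isolated vertices, and the
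exponent is $1$.
\end{proof}

\subsection{Periodicity: proof of Theorem \ref{period}}

The substitution
$$(i,j,k)\mapsto(r+1-i,\ \ell+1-j,\ k+n)$$
exchanges the two intervals in \eqref{defJ} modulo $n$. It therefore fixes
$J(P)$, and by Theorem \ref{main} it fixes $T_P$. Applying it twice gives
$T_{i,j,k+2n}=T_{i,j,k}$.\qed

\subsection{Positivity: proof of Theorem \ref{posi}}

Apply Theorem \ref{main} to the initial surface, extended to $R$. Each value of
$T$ on this surface is either $1$ or one of the $t_{i,j}$. So each term $w(g)$ is
a Laurent monomial in the $t_{i,j}$ with coefficient $1$.\qed

\begin{remark}
The proof never subtracts values of $T$. Theorems \ref{period} and \ref{main}
thus hold, with the same proof, over any commutative semifield, such as
$(\mathbb R,\max,+)$.
\end{remark}

\section{Other boundary conditions}\label{othersec}

\subsection{The unrestricted system: proof of Theorem \ref{unposi}}

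Suppose that $T_P$ is obtained from $X_\bk$ by finitely many mutations. Choose a
rectangle whose interior contains the site of $P$, the mutated sites, and all
their neighbors. Enlarging it if necessary, we may identify it with some $R$ by
a translation that preserves the parity of $i+j$. Use the part of $X_\bk$ inside
this rectangle as the initial condition of the restricted system. The same
mutations can be performed there, and they use the same equations \eqref{tsys},
none of which involves $\partial R$. So they produce the same $T_P$, and Theorem
\ref{posi} applies.\qed

\begin{remark}\label{shadow}
The formula of \cite{DFK} for $T_P$, with $P=(i_0,j_0,k_0)$, is a finite minor
attached to the \emph{shadow} of $P$. This is the set of points of $\bk$ with
$|i-i_0|+|j-j_0|\leq|k-k_0|$. Whenever the shadow is finite, $T_P$ is defined in
our sense. Indeed, if $P$ is above $\bk$, then $\max(\bk,\Pi_P)$ is a stepped
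surface through $P$ that differs from $\bk$ only in the shadow, and Lemma
\ref{connect} applies. The case of $P$ below $\bk$ is symmetric. Some finiteness
is needed for the statement to make sense: for $\bk=\Pi_{(0,0,0)}$, the recursion
for $T_{0,0,2}$ does not terminate.
\end{remark}

\subsection{Strips and half-strips}

The $A_r$ $T$-system keeps only the walls $i=0$ and $i=r+1$, and the half-space
systems of \cite{DFK} add one of the walls $j=0$, $j=\ell+1$. In the preceding
proof, place sides of the rectangle along the existing walls, and take the other
sides far from the mutated sites. The positive Laurent property follows for
these systems too, with any stepped surface of initial data.

\end{document}
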